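\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\def\SS{\mathbb S}
\def\R{\mathbb R}
\def\E{\mathbb E}
\def\cL{\mathcal L}
\def\s{\sigma}
\def\n{\nabla}
\def\la{\lambda}
\def\ep{\epsilon}

\begin{document}

\title[$L^p$ Christoffel-Minkowski problem]
{$L^p$ Christoffel-Minkowski problem:\\ curvature estimates and optimal regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the $L^p$ Christoffel-Minkowski problem for $1<p<k+1$, assuming only that $f^{-1/(k+p-1)}$ is a positive support function. Neither evenness nor smoothness of $f$ is required. The solution has $C^{2,\alpha}$ boundary and positive curvature away from the origin, with estimates depending on $f$ only through $\min f$ and $\max f$. The proof does not use the constant rank theorem, and it answers two questions of Guan and Xia. For $f\in C^{1,1}$ and $p\le\frac{k+1}2$ we find the optimal regularity of the support function, which is $C^{1,p/(k+1-p)}$. For even $f$ we also obtain existence below $p=1$, in the whole range $0<p<1$ when $k=1$.
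\end{abstract}

\maketitle

\section{Introduction}

The Christoffel-Minkowski problem asks which measures on the sphere are area measures of convex bodies. Its $L^p$ version comes from Lutwak's theory \cite{Lut} of Firey sums. For the top order area measure it is a Monge-Amp\`ere equation, and it is well understood when $p>1$ \cite{Lut, CW, HLYZ}. For the intermediate measures the equation is of Hessian type, and convexity of the solution has to be proved.

Throughout, $1\le k\le n-1$. For a function $h$ on $\SS^n$ we write $W_h=\n^2h+hI$. We call $h$ \emph{spherically convex} if it is the support function of a compact convex set in $\R^{n+1}$; for $h\in C^2$ this means $W_h\ge0$. A convex body is a compact convex set with nonempty interior. Given $f>0$, the problem is to find a convex body $K\ni0$, with support function $u$, such that
\begin{equation}\label{weak}
dS_k(K,\cdot)=u^{p-1}f\,d\mu_{\SS^n}.
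\end{equation}
Here the area measure is normalized so that, for $u\in C^2$, equation \eqref{weak} reads
\begin{equation}\label{eq}
\s_k(W_u)=u^{p-1}f\quad\hbox{on }\SS^n.
\end{equation}
The standard sufficient condition on $f$ is that
\begin{equation}\label{conv}
g:=f^{-\frac1{k+p-1}}\ \hbox{ is spherically convex.}
\end{equation}

For smooth $f$ satisfying \eqref{conv}, the problem was solved by Guan-Ma \cite{GM} when $p=1$ and $\int xf=0$, and by Hu-Ma-Shen \cite{HMS} when $p\ge k+1$ (up to a constant factor in $f$ if $p=k+1$). When $1<p<k+1$ the solution may vanish. Guan-Xia \cite{GX} proved that for even $f\in C^2$ there is a unique even strictly convex solution, with estimates depending on $\|f\|_{C^2}$. Recently Ding-Li-Wu-Ye \cite{DLWY} removed the evenness assumption and obtained a unique solution of \eqref{weak} for $f\in C^\infty$. Their theorem asserts no regularity in the non-even case. For $p=1$, Xi \cite{Xi} gave a variational proof of existence in the sense of measures which needs no smoothness of $f$; see also \cite{MU}.

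In \cite{GM,HMS,GX,DLWY} strict convexity comes from a constant rank theorem, which gives no estimate. Guan and Xia asked for a direct effective lower bound for $W_u$, and for a lower bound for the volume of $K$. Ivaki \cite{Iv} bounded $W_u$ from below along a flow, for $p\ge k+1$ and with strict convexity in \eqref{conv}. Sz\'ekelyhidi-Weinkove \cite{SW} proved a local quantitative constant rank theorem, which presupposes higher order bounds for the solution.

We consider the following questions.
\begin{enumerate}
\item What estimates follow from \eqref{conv} alone?
\item How regular is $u$ where it vanishes?
\item Is \eqref{conv} still sufficient when $p<1$?
\end{enumerate}

Our main result answers the first.

\begin{theorem}\label{thm1}
Let $1\le k\le n-1$ and $1<p<k+1$, and let $f$ be a positive function satisfying \eqref{conv}. There is a unique convex body $K\ni0$ satisfying \eqref{weak}. Its support function $u$ belongs to $C^1(\SS^n)$ and to $C^{2,\alpha}_{loc}(\{u>0\})$ for every $\alpha\in(0,1)$. There are constants $C$ and $N$, depending only on $n,k,p,\min f$ and $\max f$, such that $u\le C$, $K$ contains a ball of radius $1/C$, and
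\begin{gather}
(u^2+|\n u|^2)^{1/2}\le C\,u^{\frac p{k+1}}\quad\hbox{on }\SS^n,\label{grad}\\
C^{-1}u^NI\le W_u\le C\,u^{-N}I\quad\hbox{on }\{u>0\}.\label{curv}
\end{gather}
In particular, $\partial K\setminus\{0\}$ is a $C^{2,\alpha}$ hypersurface with positive Gauss curvature.
\end{theorem}

Existence and uniqueness for $f\in C^\infty$ are the theorem of \cite{DLWY}. The regularity, the estimates and the absence of any smoothness assumption are new. In the setting of \cite{GX} we obtain the following.

\begin{corollary}\label{cor}
Suppose in addition that $f$ is even, or more generally that $f$ is invariant under a subgroup of $O(n+1)$ with no nonzero fixed vector. Then
$$u\ge C^{-1},\qquad W_u\ge C^{-1}I,\qquad \|u\|_{C^{2,\alpha}(\SS^n)}\le C,$$
where $C$ depends only on $n,k,p,\alpha,\min f$ and $\max f$.
\end{corollary}

The main step is Proposition \ref{main}, which bounds the mean curvature $H$ of $\partial K$ from above. It rests on a differential inequality for $\log H$ with a good gradient term, valid without any bound on the ellipticity. This inequality gives an integral estimate, and the Alexandrov-Bakelman-Pucci method turns it into a pointwise one. All constants can be traced through the proof. Together with Remark \ref{volume}, this answers both questions at the end of \cite{GX}.

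For $p\ge\frac{k+1}2$ and any positive $f\in C^2$, Guan-Xia \cite{GX} found admissible solutions in $C^{1,1}$. We treat the convex solution in the whole range of $p$, with the optimal exponents.

\begin{theorem}\label{thm2}
In Theorem \ref{thm1}, suppose that $f\in C^{1,1}(\SS^n)$.
\begin{enumerate}
\item If $1<p\le\frac{k+1}2$, then $\|u\|_{C^{1,\beta}(\SS^n)}\le C$ with $\beta=\frac p{k+1-p}$.
\item If $\frac{k+1}2<p<k+1$, then $u\in C^2(\SS^n)$ and $W_u\le Cu^{\frac{2p-k-1}{k+1}}I$.
\end{enumerate}
Here $C$ depends only on $n,k,p,\min f$ and $\|f\|_{C^{1,1}}$. For every $p\in(1,k+1)$, these exponents and the exponent in \eqref{grad} are optimal, even among $f\in C^\infty$ with $W_g>0$.
\end{theorem}

We have only a partial answer to the third question. It is complete for the Christoffel problem, since for $k=1$ the exponent in \eqref{conv} is $-1/p$.

\begin{theorem}\label{thm3}
Let $g$ be a positive, even, spherically convex function and let $f=g^{-(k+p-1)}$. Equation \eqref{eq} has a positive even solution with $W_u>0$, of class $C^{2,\alpha}$ for all $\alpha\in(0,1)$, in each of the following cases:
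\begin{enumerate}
\item $k=1$ and $0<p\le1$;
\item $1-\ep_0\le p\le1$, where $\ep_0>0$ depends only on $n,k,\min g$ and $\max g$.
\end{enumerate}
\end{theorem}

Outside Section \ref{below} we assume $1<p<k+1$ and write
$$q=\frac{p-1}k\in(0,1),\qquad \theta=\frac p{k+1}\in(0,1),\qquad m=\frac1{1-\theta}=\frac{k+1}{k+1-p}.$$

\section{Preliminaries}

Integrals are taken over $\SS^n$ with respect to $\mu_{\SS^n}$ unless otherwise indicated. The letters $c,C$ denote positive constants under control. We write $W=W_u$ and $\s_j=\s_j(W)$.

If $u$ is the support function of $K$ and $M=\max u$, then $|\n u|\le M$ and $u\ge M\,e\cdot x$ for some unit vector $e$. In particular $u\ge M/2$ on a cap of radius $\pi/3$. Averaging over small rotations approximates a spherically convex function uniformly by smooth ones, and preserves evenness and upper and lower bounds.

The following facts are in \cite{Sch}. For the last part see also \cite{GMTZ}.

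\begin{lemma}\label{facts}
{\rm(1)} The measure $S_k(K,\cdot)$ is weakly continuous in $K$, has its centroid at the origin, and determines a convex body up to translation. For convex bodies $K_1,K_2$ with support functions $u_1,u_2$,
\begin{equation}\label{AF}
\int u_2\,dS_k(K_1)\ge\Big(\int u_1\,dS_k(K_1)\Big)^{\frac k{k+1}}\Big(\int u_2\,dS_k(K_2)\Big)^{\frac1{k+1}}.
\end{equation}
In particular,
\begin{equation}\label{AF1}
\int u\,dS_k(K)\le C\,S_k(K,\SS^n)^{\frac{k+1}k}.
\end{equation}

{\rm(2)} If $u\in C^2$ is the support function of $K$, then $\int x\s_j=0$, $\int\s_j\le C(\operatorname{diam}K)^j$, and
\begin{equation}\label{Min}
\int u\s_j=\frac{j+1}{n-j}\int\s_{j+1}\quad(j<n),\qquad \int u\s_n=(n+1)\operatorname{Vol}(K).
\end{equation}
For a unit vector $e$, the integral $\int(e\cdot x)_+\s_n$ is the $n$-volume of the projection of $K$ to $e^\perp$.

{\rm(3)} Let $u$ be smooth with $W>0$, and let $\s_k^{ij}=\partial\s_k/\partial W_{ij}$. This tensor is divergence free. If $\int\phi\,\s_k=0$, then
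\begin{equation}\label{AF2}
\int\phi\,\s_k^{ij}(W_\phi)_{ij}\le0,
\end{equation}
with equality only if $\phi$ is linear.
\end{lemma}

On nonnegative matrices, $\s_k^{1/k}$ is concave and increasing, and Maclaurin's inequality holds:
\begin{equation}\label{Mac}
\s_j(A)\le C\s_k(A)^{j/k},\qquad k\le j\le n.
\end{equation}
If $\Omega$ is homogeneous of degree one in two variables, Euler's identity gives
\begin{equation}\label{comp}
W_{\Omega(h_1,h_2)}=\Omega_1W_{h_1}+\Omega_2W_{h_2}+\sum_{a,b}\Omega_{ab}\,\n h_a\otimes\n h_b.
\end{equation}

The next lemma is standard. The Evans-Krylov-Caffarelli estimate \cite{CC} gives it for some $\alpha$. Differentiating the equation once and applying the $W^{2,s}$ estimates \cite{GT} gives it for all $\alpha$.

\begin{lemma}\label{EK}
Let $u$ be smooth in a geodesic ball, with $\Lambda^{-1}I\le W\le\Lambda I$ and $|u|+|\n u|+|\n\s_k(W)|\le\Lambda$. For each $\alpha\in(0,1)$, the $C^{2,\alpha}$ norm of $u$ on the concentric ball of half the radius is bounded in terms of $n,\alpha,\Lambda$ and the radius.
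\end{lemma}

When $W>0$ we put
$$F^{ij}=\frac{\s_k^{ij}}{\s_k},\qquad \cL=F^{ij}\n_i\n_j,\qquad T=\sum_iF^{ii}=(n-k+1)\frac{\s_{k-1}}{\s_k},$$
and $\langle\xi,\eta\rangle_F=F^{ij}\xi_i\eta_j$. Pointwise computations are made in an orthonormal frame in which $W=\operatorname{diag}(\la_1,\dots,\la_n)$. The tensor $W_{ijl}=\n_lW_{ij}$ is totally symmetric, and
\begin{equation}\label{comm}
\n_i\n_iW_{ll}=\n_l\n_lW_{ii}+\la_l-\la_i.
\end{equation}
It is convenient to choose a random $k$-element set $J\subset\{1,\dots,n\}$ with probability $\s_k^{-1}\prod_{j\in J}\la_j$. Then
$$y_i:=\la_iF^{ii}=\mathbb P(i\in J),\qquad \sum_iy_i=k,\qquad y_{ij}:=\mathbb P(i,j\in J)\le\min(y_i,y_j).$$
The largest eigenvalue has the largest $y_i$ and the smallest $F^{ii}$. Hence
\begin{equation}\label{ell}
F^{ii}\ge\frac k{n\s_1}\quad\hbox{for all }i.
\end{equation}

\section{A priori estimates for convex solutions}

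\subsection{A lower bound for the volume}

\begin{lemma}\label{ball}
Let $u\in C^2$ be the support function of $K$, with $0\le u\le\Lambda$, $\s_k\le\Lambda$ and $\int\s_k\ge\Lambda^{-1}$. Then $K$ contains a ball of radius $r=r(n,k,\Lambda)>0$.
\end{lemma}

\begin{proof}
Let $d=\operatorname{diam}K$. Since $\int\s_k\le Cd^k$, we have $d\ge c$. If a diameter of $K$ has midpoint $z_0$ and direction $e$, then $u\ge z_0\cdot x+\frac d2|e\cdot x|$. For $k\le j\le n$ we have $\s_j\le C$ by \eqref{Mac}. So for every $\tau>0$,
$$\int u\s_j\ge\frac d2\int|e\cdot x|\,\s_j\ge\frac{d\tau}2\Big(\int\s_j-C\tau\Big).$$
The best choice of $\tau$ gives $\int u\s_j\ge c(\int\s_j)^2$. By \eqref{Min} and induction on $j$, $\operatorname{Vol}(K)\ge c$. Finally, the inradius is at least the volume divided by the surface area.
\end{proof}

\begin{remark}\label{volume}\rm
Let $u\ge0$, $u\not\equiv0$, be a $C^2$ spherically convex solution of \eqref{eq}, with $f$ positive but otherwise arbitrary. Let $M=\max u$. By \eqref{AF1} and Lemma \ref{facts}(2),
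$$cM^p\le\int u\s_k\le CM^{\frac{(p-1)(k+1)}k},\qquad cM^{p-1}\le\int\s_k\le CM^k.$$
Hence $c\le M\le C$, and Lemma \ref{ball} bounds $\operatorname{Vol}(K)$ from below in terms of $n,k,p,\min f$ and $\max f$.
\end{remark}

\subsection{A differential inequality}

In the rest of this section $u$ is smooth and positive, and $W>0$. We define $G$ by $\s_k(W)=G^{-k}$, and assume that for some $\Lambda\ge1$,
\begin{gather}
\Lambda^{-1}\le\max u\le\Lambda,\qquad \Lambda^{-1}u^{2k}\le\s_k\le\Lambda,\label{H1}\\
|\n\log G|\le\Lambda(1+|\n\log u|),\label{H2}\\
W_G\ge-\Lambda\,\frac Gu\,W.\label{H3}
\end{gather}
No upper bound for $W_G$ is assumed. Let $H=\operatorname{tr}W^{-1}$ and $w=\log H$.

The following inequality refines the inverse concavity computation behind the constant rank theorem \cite{GM,BIS}. The point is the positive gradient term.

\begin{lemma}\label{jacobi}
If \eqref{H3} holds, then
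\begin{equation}\label{jac}
\cL w\ge\frac1{2k}|\n w|_F^2-T-\frac{k\Lambda}u-6k\,|\n\log G|_F^2.
\end{equation}
\end{lemma}

\begin{proof}
Let $Q_l$ be the second derivative of $A\mapsto\log\s_k(A)$ at $W$ in the direction $\n_lW$. Differentiate $\log\s_k(W)=-k\log G$ twice. By \eqref{comm} and \eqref{H3},
$$\cL W_{ll}=-k\frac{(W_G)_{ll}}G+k\frac{G_l^2}{G^2}-Q_l+\la_lT\le k\frac{G_l^2}{G^2}-Q_l+\la_l\Big(T+\frac{k\Lambda}u\Big).$$
Since $\cL H=\sum_l\la_l^{-2}\big(-\cL W_{ll}+2\sum_{i,j}F^{ii}W_{ijl}^2/\la_j\big)$, we get
\begin{equation}\label{LH}
\cL H\ge\sum_l\frac{E_l}{\la_l^2}-H\Big(T+\frac{k\Lambda}u\Big),\qquad
E_l:=2\sum_{i,j}\frac{y_iW_{ijl}^2}{\la_i\la_j}+Q_l-k\frac{G_l^2}{G^2}.
\end{equation}

Fix $l$. Put $b_j=W_{jjl}/\la_j$ and $\bar b=-G_l/G$. The once differentiated equation is $\sum y_jb_j=k\bar b$. With $b_J=\sum_{j\in J}b_j$,
$$Q_l=\E\,b_J^2-\sum_jy_jb_j^2-k^2\bar b^2-2\sum_{i<j}\frac{y_{ij}W_{ijl}^2}{\la_i\la_j}.$$
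Writing $d_j=b_j-\bar b$ and $d_J=\sum_{j\in J}d_j$, we obtain the identity
\begin{equation}\label{El}
E_l=\sum_jy_jd_j^2+\E\,d_J^2+2\sum_{i<j}(y_i+y_j-y_{ij})\frac{W_{ijl}^2}{\la_i\la_j}.
\end{equation}
All terms of the last sum are nonnegative, and the pair $\{i,l\}$ contributes at least $2F^{ii}W_{lli}^2/\la_l$.

If $l\in J$, then $d_l=d_J-\sum_{j\in J\setminus\{l\}}d_j$ is a sum of $k$ terms. So $d_J^2+\sum_{j\in J\setminus\{l\}}d_j^2\ge d_l^2/k$. Taking expectations, the first two terms of \eqref{El} add up to at least
$$\Big(1+\frac1k\Big)y_l(b_l-\bar b)^2\ge\Big(1+\frac1{2k}\Big)y_lb_l^2-6k\,y_l\bar b^2.$$
As $y_lb_l^2=F^{ll}W_{lll}^2/\la_l$, this proves
$$E_l\ge\Big(1+\frac1{2k}\Big)\sum_i\frac{F^{ii}W_{lli}^2}{\la_l}-6k\,\la_lF^{ll}\frac{G_l^2}{G^2}.$$
By the Cauchy-Schwarz inequality, $H_i^2=(\sum_l\la_l^{-2}W_{lli})^2\le H\sum_l\la_l^{-3}W_{lli}^2$. Therefore
$$\sum_l\frac{E_l}{\la_l^2}\ge\Big(1+\frac1{2k}\Big)H|\n w|_F^2-6kH|\n\log G|_F^2.$$
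Now \eqref{jac} follows from \eqref{LH} and $\cL w=\cL H/H-|\n w|_F^2$.
\end{proof}

\subsection{Lower bound for $W_u$}

\begin{proposition}\label{main}
If \eqref{H1}--\eqref{H3} hold, then
$$H\le Cu^{-N},\qquad W\le Cu^{-(k-1)N}I,$$
where $C$ and $N$ depend only on $n,k,\Lambda$.
\end{proposition}

The use of an inequality like \eqref{jac} in an integral argument is familiar from the Hessian estimates of Warren-Yuan \cite{WY}. Step 3 below adapts the proof of the local maximum principle \cite[Theorem 9.20]{GT}.

\begin{proof}
By \eqref{H1} and Lemma \ref{ball}, $K$ contains a ball of radius $r\ge c$, with center $z$ say. Put $v=u-z\cdot x$. Then $r\le v\le2\Lambda$, $|\n v|\le2\Lambda$ and $W_v=W$.

\medskip
{\bf Step 1.} \emph{An integral estimate.} Multiply \eqref{jac} by $u^2\s_k$ and integrate. Since $\s_kF^{ij}$ is divergence free, and $u^2|\n\log G|_F^2\le CT$ by \eqref{H2},
$$\frac1{2k}\int u^2\s_k|\n w|_F^2\le-2\int u\s_k\langle\n u,\n w\rangle_F+C\int\s_k(T+1).$$
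We have $|\n u|_F^2\le\Lambda^2T$ and $\int\s_kT=(n-k+1)\int\s_{k-1}\le C$. Hence $\int u^2\s_k|\n w|_F^2\le C$. By \eqref{ell} and \eqref{H1}, for every $\delta>0$,
\begin{equation}\label{L1}
\int_{\{u\ge\delta\}}|\n w|\le\Big(\int_{\{u\ge\delta\}}|\n w|_F^2\Big)^{\frac12}\Big(\frac nk\int\s_1\Big)^{\frac12}\le C(\delta).
\end{equation}

{\bf Step 2.} \emph{A test function.} Let $\tilde\cL\phi=\cL\phi+2\langle\n\log v,\n\phi\rangle_F$. From $\cL v=k-vT$ we get, for any function $h$,
$$\tilde\cL\Big(\frac hv\Big)=\frac{F^{ij}(W_h)_{ij}}v-\frac{kh}{v^2}.$$
Take $h=1$ and $h=u$, and put $s=\log(u/v)$. This gives
$$\tilde\cL\Big(\frac1v\Big)=\frac Tv-\frac k{v^2},\qquad \tilde\cL s=\frac ku-\frac kv-|\n s|_F^2.$$
Since $\n\log v$ is bounded, \eqref{jac} and \eqref{H2} imply
$$\tilde\cL w\ge\frac1{4k}|\n w|_F^2-C_1\Big(T+\frac1u+|\n s|_F^2\Big).$$

Consider $\Psi=w+Ns+\gamma/v$ at a point where $|\n\Psi|\le1$. There $\cL\Psi\ge\tilde\cL\Psi-C_2T$ with $C_2=4\Lambda/r$. Fix $\gamma=2\Lambda(C_1+C_2+3)$. From $N\n s=\n\Psi-\gamma\n(1/v)-\n w$ we have
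$$|\n s|_F^2\le\frac2{N^2}\big(|\n w|_F^2+C_3T\big),$$
with $C_3$ independent of $N$. Fix $N\ge C_1+1$ so large that this gives $(N+C_1)|\n s|_F^2\le\frac1{4k}|\n w|_F^2+T$. Adding the inequalities above,
\begin{equation}\label{LPsi}
\cL\Psi\ge2T+\frac1u-C_4\quad\hbox{wherever }|\n\Psi|\le1.
\end{equation}

{\bf Step 3.} \emph{The contact set.} Let
$$\Sigma=\{x:\ |\n\Psi|\le1,\ \n^2\Psi\le I,\ \Psi\ge\max\Psi-2\}.$$
On $\Sigma$ the matrix $A=I-\n^2\Psi$ is nonnegative, and \eqref{LPsi} gives $0\le F^{ij}A_{ij}\le C_4-1/u$. Thus $u\ge\delta:=1/C_4$ on $\Sigma$. By concavity, $\s_k(A)^{1/k}\le\frac1k\s_k(W)^{1/k}F^{ij}A_{ij}\le C$. So $\det A\le C$ on $\Sigma$, by \eqref{Mac}.

For $Y$ in the unit ball $B^{n+1}$, let $x$ be a maximum point of $\Psi(x)+Y\cdot x$, and put $\tau=Y\cdot x$. Then
$$x\in\Sigma,\qquad Y=\tau x-\n\Psi(x),\qquad 0\le\tau I-\n^2\Psi(x)\le A.$$
The map $(x,\tau)\mapsto\tau x-\n\Psi(x)$ has Jacobian $|\det(\tau I-\n^2\Psi)|$. The area formula therefore gives $|B^{n+1}|\le2\int_\Sigma\det A$. Hence $|\Sigma|\ge c$.

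\medskip
{\bf Step 4.} \emph{Conclusion.} Choose a geodesic ball $B$ of radius $\delta/(4\Lambda)$ with $|B\cap\Sigma|\ge c$. Pick $x_1\in B\cap\Sigma$, let $X\in\partial K$ be the point with normal $x_1$, and put $e=X/|X|$. Then $\delta\le X\cdot x_1\le|X|\le\Lambda$. It follows that $e\cdot x\ge\delta/(2\Lambda)$ on $B$, and that $u\ge\delta\,e\cdot x$ where $e\cdot x>0$.

By Lemma \ref{facts}(2), $\int(e\cdot x)_+\s_n\ge cr^n$, while $\s_n\le C$ by \eqref{Mac}. So there is $\delta_1\in(0,\delta/(2\Lambda))$, under control, such that the set
$$E=\{e\cdot x>\delta_1,\ \s_n\ge\delta_1\}$$
has measure at least $c$. On $E$ we have $H=\s_{n-1}/\s_n\le C$, by \eqref{Mac} and $k\le n-1$.

The cap $D=\{e\cdot x>\delta_1\}$ has radius between $\pi/3$ and $\pi/2$, it contains $B$ and $E$, and $u\ge\delta\delta_1$ on it. Let $w_D$ be the mean of $w$ over $D$. By \eqref{L1} and the Poincar\'e inequality, $\int_D|w-w_D|\le C$. Restricting to $E$ gives $w_D\le C$. Restricting to $B\cap\Sigma$ then gives a point of $\Sigma$ where $w\le C$. At this point $\max\Psi\le\Psi+2\le C$. Thus $H\le Cu^{-N}$ on $\SS^n$. The upper bound for $W$ follows from $\la_{\max}\la_{\min}^{k-1}\le\s_k\le\Lambda$.
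\end{proof}

\section{Convex solutions}

In this section constants depend only on $n,k,p,\min g$ and $\max g$, unless otherwise stated.

\subsection{A perturbed equation}

As in \cite{CW,DLWY}, we first change the equation so that the origin stays inside the body. We use a perturbation which preserves the convexity structure. For $0<\ep\le1$ let
$$\Gamma(u,g)=g^{1+q}u^{-q}+\ep\,g^{2+q}u^{-1-q}.$$
This function is convex and homogeneous of degree one, and
\begin{equation}\label{eta}
u\Gamma_u=-\eta\Gamma,\qquad g\Gamma_g=(1+\eta)\Gamma,\qquad\hbox{where } q\le\eta\le q+1.
\end{equation}
Also $\Gamma^{-k}=u^{p-1}f\,(1+\ep g/u)^{-k}$. We look for a function $u$ and a constant $\kappa>0$ such that
\begin{equation}\label{pert}
\s_k(W_u)=\kappa^k\,\Gamma(u,g)^{-k},\qquad \int u\,\s_k(W_u)=1.
\end{equation}

\begin{proposition}\label{approx}
Let $g$ be smooth, positive and spherically convex. Then \eqref{pert} has a smooth solution with $u>0$ and $W>0$. It satisfies $c\le\kappa\le C$ and \eqref{H1}--\eqref{H3}, with constants independent of $\ep$.
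\end{proposition}

\begin{proof}
We begin with the estimates. Let $M=\max u$. Since $1=\int u\s_k\le CM^{k+1}$, we have $M\ge c$. On the cap where $u\ge M/2$ we then have $\Gamma^{-k}\ge cM^{p-1}$, so $\kappa^kM^p\le C$. On the other hand, \eqref{AF1} gives $c\le\int\s_k\le C\kappa^kM^{p-1}$. Hence $M\le C$ and $c\le\kappa\le C$. In particular
$$cu^{2k}\le\s_k\le Cu^{p-1},$$
which proves \eqref{H1}. Here $G=\Gamma(u,g)/\kappa$. Condition \eqref{H2} follows from \eqref{eta} and $|\n g|\le\max g$. By \eqref{comp}, \eqref{eta} and the convexity of $\Gamma$ and $g$, we have $W_G\ge-\eta GW/u$, which is \eqref{H3}.

At a minimum point of $u$ we have $W\ge uI$. So $u\le\s_k^{1/k}\le Cu^{1+q}/\ep$ there, and $u^q\ge c\ep$ on $\SS^n$. For fixed $\ep$ and $g$, Proposition \ref{main}, Lemma \ref{EK} and Schauder theory now bound $W^{-1}$ and all derivatives of $u$.

We apply the continuity method to $g_t=1-t+tg$, $0\le t\le1$. At $t=0$ there is a constant solution, and the estimates above give closedness. After taking the logarithm of the first equation, the linearization in $(u,\log\kappa)$ is
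$$(\phi,\tau)\mapsto\Big(F^{ij}(W_\phi)_{ij}-\frac{k\eta}u\phi-k\tau,\ (k+1)\int\phi\,\s_k\Big).$$
It is Fredholm of index zero from $C^{2,\alpha}\times\R$ to $C^\alpha\times\R$. If $(\phi,\tau)$ is in the kernel, multiply the first component by $\phi\s_k$ and integrate. By \eqref{AF2}, $\int\eta\phi^2\s_k/u\le0$. Thus $\phi=0$ and $\tau=0$, which gives openness.
\end{proof}

\subsection{A gradient estimate}

Weighted gradient estimates for this equation were proved in \cite{GX,Guan}, and for $k=n$ in \cite{HL}. We need the one with the optimal exponent. Let $\rho=(u^2+|\n u|^2)^{1/2}$.

\begin{proposition}\label{gradient}
The solution in Proposition \ref{approx} satisfies $\rho\le Cu^\theta$, with $C$ independent of $\ep$.
\end{proposition}

\begin{proof}
We compute at a maximum point of $\Phi=\log\rho-\theta\log u$. If $\n u=0$ there, then $\rho u^{-\theta}=u^{1-\theta}\le C$. Otherwise, since $\rho\n\rho=W\n u$, the critical point condition says that $\n u$ is an eigenvector of $W$. Taking $e_1$ in its direction,
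$$\la_1=\frac{\theta\rho^2}u,\qquad |\n\log u|_F^2=\frac{y_1}{\theta u}\Big(1-\frac{u^2}{\rho^2}\Big).$$
We have $\cL u=k-uT$, and by \eqref{eta},
\begin{align*}
\tfrac12\cL\rho^2&=\n\log\s_k\cdot\n u+\sum_iy_i\la_i-ku\\
&\ge(p-1)\frac{|\n u|^2}u+y_1\la_1-C\rho.
\end{align*}
Using $\n\log\rho=\theta\n\log u$ and $0\le y_1\le1$, we find
\begin{align*}
0\ge u\cL\Phi&=\frac{u\,\cL\rho^2}{2\rho^2}-\theta k+\theta uT+\theta(1-2\theta)u|\n\log u|_F^2\\
&\ge p-1-\theta k+(1-\theta)y_1+\theta uT-C\frac u\rho.
\end{align*}
Since $p-1-\theta k=\theta-1$, this is
\begin{equation}\label{g1}
\theta uT\le(1-\theta)(1-y_1)+C\frac u\rho.
\end{equation}

Let $\la_*$ be the $k$-th largest eigenvalue of $W$. Every product of $k$ eigenvalues has a factor which is at most $\la_*$. Deleting this factor shows that $\s_k\le C\la_*\s_{k-1}$, that is, $T\ge c/\la_*$. Replacing it by $\la_1$, in the products which omit $\la_1$, shows that $1-y_1\le C\la_*/\la_1$. Dividing \eqref{g1} by $u/\rho$, we get
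$$c\,\frac\rho{\la_*}\le C\frac{\la_*}\rho+C.$$
Hence $\la_*\ge c\rho$, and
$$c\,\frac{\rho^{k+1}}u\le\la_1\la_*^{k-1}\le\s_k\le Cu^{p-1}.$$
So $\Phi\le C$ at its maximum.
\end{proof}

\subsection{Existence}

\begin{proof}[Proof of Theorem \ref{thm1}]
Choose smooth spherically convex $g_j\to g$ and $\ep_j\to0$, and let $(u_j,\kappa_j)$ be given by Proposition \ref{approx}. Along a subsequence, $\kappa_j\to\kappa$ and $u_j\to\tilde u$ uniformly. By Lemma \ref{ball}, $\tilde u$ is the support function of a convex body which contains the origin and a ball of radius $c$. The functions $\s_k(W_{u_j})$ converge pointwise and boundedly to $\kappa^k\tilde u^{p-1}f$. By weak continuity of $S_k$, the function
$$u=\kappa^{-\frac k{k+1-p}}\,\tilde u$$
solves \eqref{weak}.

By Proposition \ref{main} and Lemma \ref{EK}, the $u_j$ are bounded in $C^{2,\alpha}$ on compact subsets of $\{u>0\}$. So \eqref{eq} and \eqref{curv} hold on $\{u>0\}$, after enlarging $N$. By Proposition \ref{gradient}, \eqref{grad} holds on $\{u>0\}$ and
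\begin{equation}\label{Lip}
u^{1/m}\hbox{ is Lipschitz on }\SS^n,\hbox{ with a constant }A\le C.
\end{equation}
As $m>1$, it follows that $u\in C^1(\SS^n)$, with $\n u=0$ on $\{u=0\}$. Hence the map $x\mapsto\n u+ux$ sends $\{u=0\}$ to the origin and $\{u>0\}$ onto $\partial K\setminus\{0\}$. On $\{u>0\}$ its differential is $W>0$, which gives the last assertion.

Uniqueness follows by the argument of \cite{Lut,GX}. Let $u_1,u_2$ be solutions and $I_i=\int u_i^pf$. By \eqref{AF} and H\"older's inequality,
$$I_1^{\frac k{k+1}}I_2^{\frac1{k+1}}\le\int u_2u_1^{p-1}f\le I_1^{\frac{p-1}p}I_2^{\frac1p}.$$
Since $p<k+1$, this gives $I_1\le I_2$. By symmetry $I_1=I_2$. So equality holds in H\"older's inequality, and $u_1=u_2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
By uniqueness, $K$ is invariant under the closure of the group. Average the images of an inscribed ball of radius $c$ with respect to Haar measure. The result is a ball of the same radius in $K$ whose center is a fixed vector, hence the origin. So $u\ge c$, and the estimates in the preceding proof hold on all of $\SS^n$.
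\end{proof}

\section{Examples}

For $p$ close to $1$, it was shown in \cite[Proposition 5.1]{GX} that a solution can vanish at a point although \eqref{conv} holds. We show that for every $p\in(1,k+1)$ it can vanish on an open set. Solutions of this kind for $k=n$, without condition \eqref{conv}, go back to \cite{CW,HLYZ}. Let $\vartheta$ be the distance from a point $e\in\SS^n$.

\begin{proposition}\label{example}
For every $1<p<k+1$ there is a positive $f\in C^\infty(\SS^n)$ with $W_g>0$ for which the solution $u$ depends only on $\vartheta$, vanishes exactly on a cap $\{\vartheta\le\vartheta_0\}$ with $0<\vartheta_0<\frac\pi2$, and satisfies
$$u\ge c(\vartheta-\vartheta_0)^m,\qquad u'\ge cu^\theta,\qquad u''\ge cu^{2\theta-1}$$
for small $\vartheta-\vartheta_0>0$.
\end{proposition}

\begin{proof}
The distance to the convex cone over $\{\vartheta\le\frac\pi4\}$ is a support function. Average it over rotations near the identity, with a smooth conjugation invariant weight. We get a smooth spherically convex function $g_0(\vartheta)\ge0$, which vanishes on $D=\{\vartheta\le\frac\pi6\}$ and is positive on $\{\vartheta\ge\frac\pi3\}$. Let $g=g_0+\delta$ with $0<\delta\le1$, and let $u$ be the solution for $f=g^{-(k+p-1)}$. By uniqueness, $u=u(\vartheta)$.

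We first bound $M=\max u$ independently of $\delta$. Since $\int e\cdot x\,dS_k=0$,
$$\tfrac12S_k\big(K,\{\vartheta\le\tfrac\pi3\}\big)\le S_k\big(K,\{\vartheta>\tfrac\pi3\}\big)\le CM^{p-1}.$$
Also $f\ge c$. So \eqref{AF1} gives $cM^p\le CM^{(p-1)(k+1)/k}$, and $M\le C$.

Let $b=B(\vartheta-\frac\pi{12})_+^{2/(1-q)}$. We fix $B$, independently of $\delta$, so that $b>M$ on $\partial D$. Then $b\in C^2(D)$ and $W_b\le Cb^qI$. Suppose that $(u-b)/(e\cdot x)$ has a positive maximum on $D$. It is attained at an interior point, where $u>b\ge0$ and
$$0\le W_u\le W_b\le Cu^qI.$$
By \eqref{eq}, $\delta^{-(k+p-1)}\le C$. We fix $\delta$ so small that this is false. Then $u=0$ on $\{\vartheta\le\frac\pi{12}\}$. The set $\{u=0\}$ consists of the unit normals of the convex body $K$ at the origin. By symmetry it is a cap of radius $\vartheta_0\in[\frac\pi{12},\frac\pi2)$.

For $\vartheta>\vartheta_0$ the eigenvalues of $W$ are $\la=u''+u$ and, with multiplicity $n-1$, $\la_*=u'\cot\vartheta+u$. Near $\vartheta_0$ we have $0<\la_*\le Cu^\theta$ by \eqref{grad}. Since $k\theta>p-1$,
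$$\binom{n-1}{k-1}\la\,\la_*^{k-1}=u^{p-1}f-\binom{n-1}k\la_*^k\ge cu^{p-1}$$
near $\vartheta_0$. So $\la\ge cu^{p-1-(k-1)\theta}=cu^{2\theta-1}$. As $2\theta-1<1$, also $u''\ge cu^{2\theta-1}$. Integrating from $\vartheta_0$, where $u=u'=0$, gives the other two inequalities.
\end{proof}

Since $m-1=\frac p{k+1-p}$ and $2\theta-1=\frac{2p-k-1}{k+1}$, this proves the optimality claimed in Theorem \ref{thm2}. It also shows that $u$ need not be $C^2$ when $p=\frac{k+1}2$.

\section{$C^{1,\beta}$ estimate for $1<p<k+1$}

We apply the maximum principle to second differences, as Caffarelli \cite{Caf} did for optimal transport. Here the differences are taken along rotations, and the gain comes from the factor $u^{p-1}$. Put
$$\beta=\min(1,m-1),\qquad \nu=\max\Big(0,1-\frac2m\Big),\qquad\hbox{so that }m\nu+1+\beta=m.$$
If $k\ge2$, then $\nu<q$, because $q-(1-\frac2m)=\frac{(k-1)(k+1-p)}{k(k+1)}$.

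\begin{proposition}\label{second}
Let $k\ge2$, and let $u$ be the solution in Theorem \ref{thm1}, with $f\in C^{1,1}$. Let $R_t$ be the rotation through an angle $t\in(0,1]$ in any two-dimensional plane. Then
$$u\circ R_t+u\circ R_{-t}-2u\le Ct^{1+\beta}(u+t^m)^\nu\quad\hbox{on }\SS^n.$$
\end{proposition}

\begin{proof}
Write $h_\pm=h\circ R_{\pm t}$ for a function $h$, and let $\bar u=\frac12(u_++u_-)$. As before, let $v=u-z\cdot x$, where $z$ is the center of an inscribed ball of radius $r\ge c$. The weight
$$\omega=\Omega(u,v)=v^{1-\nu}(u+t^mv)^\nu$$
is comparable to $(u+t^m)^\nu$. Let $\tau=\max(\bar u-u)/\omega$ be attained at $x_0$. We must show that $\tau\le Ct^{1+\beta}$, and we may assume $\tau>0$. All quantities below are evaluated at $x_0$.

If $u^{1/m}\le2At$, then $\bar u\le(3At)^m$ by \eqref{Lip}. So $\tau\le Ct^{m-m\nu}=Ct^{1+\beta}$.

Now suppose that $\zeta:=tu^{-1/m}<\frac1{2A}$. By \eqref{Lip}, the values of $u$ within distance $t$ of $x_0$ are at least $2^{-m}u(x_0)$, and $|u_\pm/u-1|\le C\zeta$. Also $t\le C\zeta$. It suffices to prove
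\begin{equation}\label{claim}
\bar u-u\le Cu\zeta^2,
\end{equation}
for then $\tau\le Cu^{1-\nu}\zeta^{1+\beta}=Ct^{1+\beta}$.

If $u\ge\frac12(q-\nu)r$, then \eqref{claim} follows from the upper bound in \eqref{curv}. So let $u<\frac12(q-\nu)r$. The function $u+\tau\omega-\bar u$ is $C^2$ near $x_0$ and has a zero minimum there. Hence $W_{\bar u}\le W+\tau W_\omega$. Since $\Omega$ is concave and $W_v=W$, formula \eqref{comp} gives
$$W_\omega\le(\Omega_u+\Omega_v)W\le\omega\Big(\frac\nu u+\frac1r\Big)W.$$
Let $\psi=\s_k^{1/k}(W)=u^qf^{1/k}$. Concavity of $\s_k^{1/k}$ and the identity $\tau\omega=\bar u-u$ yield
$$\frac{\psi_++\psi_-}{2\psi}\le1+(\bar u-u)\Big(\frac\nu u+\frac1r\Big).$$
On the other hand, Taylor's formula for the logarithm and $\log f\in C^{1,1}$ give
$$\frac{\psi_++\psi_-}{2\psi}\ge1+\frac12\log\frac{\psi_+\psi_-}{\psi^2}\ge1+q\,\frac{\bar u-u}u-C\zeta^2.$$
Since $\frac1r\le\frac{q-\nu}{2u}$, these two inequalities imply \eqref{claim}.
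\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $k\ge2$, and extend $u$ to $\R^{n+1}$ by homogeneity of degree one. For orthogonal unit vectors $x,\xi$, apply Proposition \ref{second} in the plane which they span. For $0<s\le1$ we get
$$u(x+s\xi)+u(x-s\xi)-2u(x)\le Cs^{1+\beta}.$$
By convexity, $0\le u(x+s\xi)-u(x)-sDu(x)\cdot\xi\le Cs^{1+\beta}$. This uniform Taylor estimate is equivalent to $\|u\|_{C^{1,\beta}(\SS^n)}\le C$, and (1) follows.

If $p>\frac{k+1}2$, then $m>2$. Dividing the inequality of Proposition \ref{second} by $t^2$ and letting $t\to0$ gives $W\le Cu^\nu I$ on $\{u>0\}$. When $k=1$ we always have $m>2$ and $\nu=p-1$, and the same bound follows from $W\le\s_1I$. Finally, by \eqref{grad} and \eqref{Lip}, $|\n u|\le C\operatorname{dist}(\cdot,\{u=0\})^{m-1}$. So $\n^2u$ exists and vanishes on $\{u=0\}$, and it is continuous there because $\nu>0$. This proves (2).
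\end{proof}

\section{The case $p\le1$}\label{below}

Because Proposition \ref{main} is quantitative, the convexity condition for $p=1$ can be violated by a definite amount.

\begin{lemma}\label{p1}
For each $\Lambda_0\ge1$ there are $\ep_1>0$ and $C_*$, depending only on $n,k,\Lambda_0$, with the following property. Let $G$ be even, with $\Lambda_0^{-1}\le G\le\Lambda_0$, and let $G+\ep_1$ be spherically convex. Then $\s_k(W_u)=G^{-k}$ has a unique even spherically convex solution. It belongs to $C^{2,\alpha}$ for all $\alpha<1$, and
$$C_*^{-1}\le u\le C_*,\qquad W_u\ge C_*^{-1}I.$$
\end{lemma}

\begin{proof}
Uniqueness is in Lemma \ref{facts}(1). By approximation and Lemma \ref{EK} we may assume that $G$ is smooth. Let $\ep_1\le1$ and $G_t=1-t+tG$. Then $W_{G_t}\ge-\ep_1I$ and $|\n G_t|\le\Lambda_0+1$.

Let $u$ be an even solution for $G_t$ with $W>0$, and let $M=\max u$. We have $cM\le\int u\s_k\le C$ by \eqref{AF1}, and $c\le\int\s_k\le CM^k$. Lemma \ref{ball} and evenness give $u\ge c$. So \eqref{H1} and \eqref{H2} hold with some $\Lambda=\Lambda(n,k,\Lambda_0)$. If \eqref{H3} also holds, Proposition \ref{main} gives $H\le C_0=C_0(n,k,\Lambda_0)$. Choose $\ep_1=\min(1,(2C_0\Lambda_0)^{-1})$. Then $H\le2C_0$ implies \eqref{H3}, and therefore implies $H\le C_0$.

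Consider the set of $t\in[0,1]$ for which there is an even solution with $W>0$ and $H\le C_0$. It contains $0$. It is closed by Lemma \ref{EK} and Schauder theory. By Lemma \ref{facts}(3), the self-adjoint operator $\phi\mapsto\s_k^{ij}(W_\phi)_{ij}$ has only linear functions in its kernel, so it is invertible on even functions. Nearby values of $t$ thus have solutions with $H\le2C_0$, hence with $H\le C_0$. So the set is open, and it contains $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
We first prove (2), which includes $p=1$. Apply Lemma \ref{p1} with $\Lambda_0=2\max(\max g,1/\min g)$. Let $\mathcal K$ be the set of even spherically convex $h$ with $C_*^{-1}\le h\le C_*$. It is convex and compact in $C^0(\SS^n)$. For $h\in\mathcal K$ put
$$G=h^bg^{1-b},\qquad b=\frac{1-p}k,\qquad\hbox{so that }G^{-k}=h^{p-1}f.$$
If $b$ is small, then $\Lambda_0^{-1}\le G\le\Lambda_0$. For smooth $h$ and $g$, \eqref{comp} gives
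$$W_G\ge-b(1-b)\,G\,|\n\log(h/g)|^2I\ge-Cb\,I.$$
By approximation, $G+Cb$ is spherically convex in general. So if $1-p$ is small enough, Lemma \ref{p1} defines a map $h\mapsto u$ from $\mathcal K$ to itself. It is continuous, by uniqueness and weak continuity of $S_k$. Schauder's fixed point theorem gives the solution.

We now prove (1) for $0<p<1$. The right hand side $h^{p-1}g^{-p}$ need not satisfy the Guan-Ma condition, but it is a superposition of functions which do:
\begin{equation}\label{mix}
h^{p-1}g^{-p}=\frac{\sin\pi p}\pi\int_0^\infty\frac{\tau^{p-1}}{h+\tau g}\,d\tau.
\end{equation}
Let $\mathcal K'$ be the compact convex set of even spherically convex $h$ with $\int h=1$. Each $h\in\mathcal K'$ satisfies $c|e\cdot x|\le h\le C$ for some unit vector $e$. Since $p>0$, the functions $h^{p-1}g^{-p}$ are bounded in $L^s$ for some $s>1$. Therefore they depend continuously on $h$ in $L^1$. They are also bounded below by a positive constant.

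For $\tau>0$, Lemma \ref{p1} gives an even spherically convex solution $u_\tau$ of
$$\Delta u_\tau+nu_\tau=\frac1{h+\tau g}.$$
It depends continuously on $\tau$, and $\max u_\tau\le C\int u_\tau=\frac Cn\int(h+\tau g)^{-1}$. By \eqref{mix} and Tonelli's theorem, the integral
$$U=\frac{\sin\pi p}\pi\int_0^\infty\tau^{p-1}u_\tau\,d\tau$$
converges uniformly. So $U$ is even and spherically convex, and it is the unique even distributional solution of $\Delta U+nU=h^{p-1}g^{-p}$. In particular $c\le\int U\le C$. The map $h\mapsto U/\int U$ sends $\mathcal K'$ to itself, and it is continuous by compactness and uniqueness. Let $h$ be a fixed point, so that $U=\kappa h$. Then $u=\kappa^{1/(2-p)}h$ solves $\Delta u+nu=u^{p-1}f$.

For $1\le\tau\le2$, Lemma \ref{p1} gives $u_\tau\ge c$ and $W_{u_\tau}\ge cI$. Hence $u\ge c$, and $u-c$ is spherically convex, for some $c>0$. The right hand side is then Lipschitz, so $u\in C^{2,\alpha}$ and $W_u\ge cI$.
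\end{proof}

We close with two questions which are left open.

\begin{itemize}
\item[(1)] Does Theorem \ref{thm3} hold for all $1-k<p<1$ when $k\ge2$? An analogue of \eqref{mix} is valid for every $k$, but our use of it depends on the linearity of $\s_1$. We also do not know whether the solutions in Theorem \ref{thm3} are unique for $p<1$.

\item[(2)] Does Theorem \ref{thm2} hold under \eqref{conv} alone? It would follow from the bound $W_u\ge cu^{p/(k+1)}I$, that is, from the lower bound in \eqref{curv} with $N=\frac p{k+1}$.
\end{itemize}

\end{document}
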